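\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmtree}{Theorem~\ref*{thm:tree}}

\DeclareMathOperator{\zfs}{ZFS}
\newcommand{\Bzf}[1]{B_p(#1)\in\zfs(#1)}

\title{Random Zero Forcing Sets in Trees:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color each vertex of a tree blue independently with probability $p$.
Curtis, Gan, Haddock, Lawrence, and Spiro showed that, among trees of a
given large order, the blue vertices are most likely to form a zero
forcing set when the tree is a path. We give a short proof which works
for every order and includes the case of equality. The idea is that out
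of any three branches at a vertex, at least two must be forced without
outside help.
\end{abstract}

\noindent{\bf Keywords:} Random set zero forcing, Trees, Paths, Cut vertices.

\section{Introduction}
Suppose that every vertex of a finite simple graph $G$ is blue or white.
A blue vertex with exactly one white neighbor may \emph{force} that
neighbor, turning it blue. A set $B\subseteq V(G)$ is a \emph{zero
forcing set} if, starting with exactly the vertices of $B$ blue, some
sequence of forces turns the whole graph blue. The family of these sets
is denoted by $\zfs(G)$. The process arose in quantum control~\cite{BG07}
and in the study of the minimum rank of a graph~\cite{AIM08}. This paper
concerns the version with a random starting set, due to Curtis, Gan,
Haddock, Lawrence, and Spiro~\cite{CGHLS}.

\subsection{Main Results}
For $0\le p\le 1$, let $B_p(G)$ be the random set to which the vertices
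of $G$ belong independently, each with probability $p$. Curtis et al.\
proposed that no graph on $n$ vertices is easier to force at random than
the path $P_n$.

\begin{conj}[\cite{CGHLS}]\label{conj:path}
Every $n$-vertex graph $G\ne P_n$ satisfies
\[\Pr[\Bzf{G}]<\Pr[\Bzf{P_n}]\qquad\text{for all }0<p<1.\]
\end{conj}

Their main theorem~\cite[Theorem~1.3]{CGHLS} confirms this for all
sufficiently large trees. We give a new proof, in which no assumption on
the order is needed.

\begin{thm}\label{thm:tree}
Let $T$ be a tree on $n\ge 1$ vertices and let $0\le p\le 1$. Then
\[\Pr[\Bzf{T}]\le\Pr[\Bzf{P_n}],\]
and the two sides are equal exactly when $T=P_n$ or $p\in\{0,1\}$.
\end{thm}

The proof in~\cite{CGHLS} uses a coupling when $p>24/n$, and a count of
four types of zero forcing sets when $p\le 24/n$. The simplest earlier
proof we know of, which already covers every $n$, is that of Menon and
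Singh~\cite[Lemma~3.1 and Corollary~3.2]{MS}. Let $z'(G;k)$ count the
$k$-subsets of $V(G)$ that are not zero forcing. For a leaf $x$ with
neighbor $v$, they construct a three-case injection to show that
\[z'(G;k)\ge z'(G-x;k)+z'(G-\{x,v\};k-1).\]
Combining this with a result on disjoint unions and with the formula for
$z'(P_n;k)$ from~\cite{Boyer}, they obtain $z'(T;k)\ge z'(P_n;k)$.
Theorem~\ref{thm:tree} follows by taking a weighted sum over $k$, with
strictness coming from the fact that only paths can be forced by one
vertex. Their method yields more than Theorem~\ref{thm:tree}, since it
compares the sets of each size. It is also a key step in the extensions
to outerplanar graphs~\cite{MS} and to distance-hereditary
graphs~\cite{German}.

Our proof deletes a vertex of degree at least three instead of a leaf.
The branches at that vertex are disjoint, so they behave independently,
and we never have to convert one blue set into another. There is no
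injection, no enumeration by size, no passage to disconnected graphs, and
no division into ranges of $p$. Apart from the description of the zero
forcing sets of a path, all we use about the process is that a vertex
forces at most once. The comparison with $P_n$, including its strictness,
then comes down to $(1-p)^6<(1-p)^5$.

The same argument shows that other trees are far behind the path when the
path itself is unlikely to be forced.

\begin{cor}\label{cor:square}
Every $n$-vertex tree $T\ne P_n$ satisfies
\[\Pr[\Bzf{T}]\le 3\Pr[\Bzf{P_n}]^2\qquad\text{for all }0\le p\le 1.\]
\end{cor}

\subsection{Organization and Notation}
Section~\ref{Sec:prelim} records two standard facts along with their
proofs. Section~\ref{Sec:tree} proves the results above, and
Section~\ref{Sec:remark} discusses graphs other than trees.

If $p\in\{0,1\}$, then $\Pr[\Bzf{G}]=p$ for every graph with at least one
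vertex, and both results are immediate. We therefore fix $0<p<1$ and put
\[q=1-p,\qquad f(G)=\Pr[B_p(G)\notin\zfs(G)].\]
A set $B\subseteq V(G)$ \emph{fails on} an induced subgraph $H$ of $G$ if
$B\cap V(H)\notin\zfs(H)$. Thus $B_p(G)$ fails on $H$ with probability
$f(H)$.

\section{Paths and Cut Vertices}\label{Sec:prelim}
We begin with paths. A set fails on $P_n$ if and only if it contains no
endpoint and no two consecutive vertices (see~\cite{Boyer}). Indeed, an
endpoint or a consecutive pair turns the path blue one vertex at a time.
If there is neither, then every blue vertex has two white neighbors and
no force is possible.

Let $r_m>0$ be the probability that $B_p(P_m)$ contains no two
consecutive vertices, with $r_0=1$. The description above says that
\begin{equation}\label{eq:path}
f(P_1)=q,\qquad f(P_n)=q^2r_{n-2}\quad\text{for }n\ge 2.
\end{equation}
Disjoint subpaths are colored independently, so
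\begin{equation}\label{eq:blocks}
r_m\le r_{m_1}\cdots r_{m_t}\quad\text{whenever }m_1+\cdots+m_t\le m.
\end{equation}
We will need the values $r_2=1-p^2$ and
$r_4=q^4+4pq^3+3p^2q^2=3q^2-2q^3$.

The second fact is a familiar kind of cut vertex argument; compare
Row~\cite{Row} and~\cite[Observation~4.3]{CGHLS}. Its special case for
two pendant paths underlies~\cite[Lemmas~4.1 and~5.2]{CGHLS}. Our
contribution is to apply it to three arbitrary branches at once.

\begin{lem}\label{lem:cut}
Let $w$ be a vertex of a graph $G$. A zero forcing set of $G$ fails on at
most one component of $G-w$.
\end{lem}
\begin{proof}
Fix a sequence of forces that starts from the set and turns $G$ blue. The
vertex $w$ forces at most once, since afterwards it has no white
neighbor. If $w$ does not force into a component $H$ of $G-w$, then every
force into $H$ is made by a vertex of $H$. These forces, in the same
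order, are valid in $H$ and turn all of $H$ blue.
\end{proof}

\section{Comparing Trees with Paths}\label{Sec:tree}
We now have everything needed for the main theorem, whose statement we
repeat.

\begin{thmtree}
Let $T$ be a tree on $n\ge 1$ vertices and let $0\le p\le 1$. Then
\[\Pr[\Bzf{T}]\le\Pr[\Bzf{P_n}],\]
and the two sides are equal exactly when $T=P_n$ or $p\in\{0,1\}$.
\end{thmtree}
\begin{proof}
With $0<p<1$ fixed, we show by induction on $n$ that $f(T)>f(P_n)$
whenever $T\ne P_n$. Such a tree has a vertex $w$ of degree at least
three, so $n\ge 4$. Let $T_1,T_2,T_3$ be three components of $T-w$, and
put $x_i=f(T_i)$. The events that $B_p(T)$ fails on $T_i$ are
independent, and by Lemma~\ref{lem:cut} it fails on $T$ if at least two
of them occur. Hence
\begin{equation}\label{eq:majority}
f(T)\ge x_1x_2+x_1x_3+x_2x_3-2x_1x_2x_3.
\end{equation}
The right side, being the probability that at least two of the events
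occur, is nondecreasing in each $x_i\in[0,1]$.

If two of the $T_i$ are single vertices, then $B_p(T)$ fails on both with
probability $q^2$, and so $f(T)\ge q^2>q^2r_2\ge f(P_n)$.

Otherwise, let $n_i=|V(T_i)|$ and $m_i=\max\{n_i-2,0\}$. At most one
$n_i$ equals $1$, so
\[m_1+m_2+m_3+4\le n_1+n_2+n_3-1\le n-2.\]
Writing $a,b,c$ for $r_{m_1},r_{m_2},r_{m_3}\in(0,1]$, we get
$r_4\,abc\ge r_{n-2}$ from~\eqref{eq:blocks}. Induction
and~\eqref{eq:path} give $x_i\ge f(P_{n_i})\ge q^2r_{m_i}$. Substituting
these bounds into~\eqref{eq:majority} yields
\begin{align*}
f(T)&\ge q^4(ab+ac+bc)-2q^6abc\\
&\ge (3q^4-2q^6)\,abc\\
&> (3q^4-2q^5)\,abc
 = q^2r_4\,abc\ge q^2r_{n-2}=f(P_n).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:square}]
Keep the notation above and let $u=1-f(P_n)$. By Theorem~\ref{thm:tree},
\eqref{eq:path}, and~\eqref{eq:blocks}, we have
$f(T_i)\ge q^2r_{m_i}\ge q^2r_{n-2}=1-u$. So the three independent events
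$B_p(T)\cap V(T_i)\in\zfs(T_i)$ each have probability at most $u$. By
Lemma~\ref{lem:cut}, some two of them occur whenever $\Bzf{T}$. A union
bound over the three pairs gives $3u^2$.
\end{proof}

\section{Concluding Remarks}\label{Sec:remark}
The inductive step never uses that the branches are trees. It shows that
$f(G)>f(P_n)$ for any $n$-vertex graph $G$ with a vertex $w$ such that
three components $H$ of $G-w$ satisfy $f(H)\ge f(P_{|V(H)|})$. In
particular, deleting a vertex from a counterexample to
Conjecture~\ref{conj:path} of least order leaves at most two components.

With only two components $H_1$ and $H_2$, Lemma~\ref{lem:cut} gives
$f(G)\ge f(H_1)f(H_2)$, and this is too weak. At the middle vertex of
$P_5$, for instance, it gives $q^4$, whereas $f(P_5)=q^3(1+pq)$. Menon
and Singh~\cite{MS} handle certain graphs glued at a vertex, but we do
not know how to treat a general cut vertex.

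\begin{prob}
Show that a counterexample to Conjecture~\ref{conj:path} of least order,
if there is one, has no cut vertex.
\end{prob}

\end{document}
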